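\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Fisher-information limit to the optical estimation of optomechanical coupling strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the optomechanical coupling strength can be estimated when only the light is accessible. The radiation-pressure interaction is kept in its nonlinear form, the mirror is damped, and the optical probe, ancillas, feedback and final measurement are arbitrary. For Markovian mechanical damping we derive a closed-form upper bound on the quantum Fisher information, valid for every photon number and every observation time $t$. Its leading term is $4\hbar^2N^2t/R_0$, where $N$ is the root-mean-square intracavity photon number and $R_0$ is the force noise of the mirror at zero frequency. We prove that a laser drive followed by balanced homodyne photodetection attains this term, constant included, in the limit of many photons, a broad cavity and long times. Nonclassical light, feedback and error correction therefore give no advantage at leading order. We also obtain the local-oscillator phase and the cost of photon loss in closed form. An explicit error bound carries the limit over to the non-Markovian Ohmic bath at high temperature.
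\end{abstract}

\maketitle

\section{Introduction}

The parameters of a quantum device have to be inferred from measurements on those of its parts that can be reached. The accuracy of this inference is governed by the Cram\'er--Rao inequality. The mean-squared error of an unbiased estimator is at least the inverse of the classical Fisher information (CFI) of the data, and no measurement has a CFI above the quantum Fisher information (QFI) of the measured state \cite{Helstrom,BC}. A measurement that saturates the QFI is, however, optimal only for that state. A limit that belongs to the device requires a further optimization over all the ways of driving and controlling it.

In cavity optomechanics \cite{Aspelmeyer} the central parameter is the coupling strength $g$, and dedicated methods exist for its calibration \cite{Gorodetsky,Piergentili}. Its estimation has been studied in closed systems, both in the Bayesian setting \cite{Bernad} and through the QFI of the nonlinear dynamics \cite{Schneiter}. Without damping the mirror imprints a Kerr phase on the light. The QFI of such a phase grows as the third power of the photon number for coherent states, and as the fourth for optimal ones \cite{Boixo}. Sanavio, Bern\'ad and Xuereb \cite{Sanavio} included photon loss and Brownian motion. They considered one filtered mode of the linearized output fluctuations and found numerically that homodyne detection at a suitable phase reaches its QFI. Sala \emph{et al.} \cite{Sala} analyzed the linearized steady state and observed that the first moments can dominate. More recently, Lu \emph{et al.} \cite{Lu} optimized the initial state for the linearized sideband interactions, and Yokomizo, Clerk and Ashida \cite{Yokomizo} obtained QFI rates for linear fields acting on continuously monitored Gaussian systems. Each of these works fixes the form of the dynamics, so none of them bounds what general control could achieve.

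Bounds for arbitrary adaptive protocols are known for Markovian noise \cite{DCS,Zhou,Wan}. They are linear in time when the generator lies in the span of the jump operators and their pairwise products. The radiation-pressure Hamiltonian is cubic and lies outside this span. If the mirror is regarded as a part of the environment, the noise acquires memory. The general bounds for that situation \cite{Kurdzialek,Das} are evaluated numerically in finite dimension and need not be tight.

In this paper, we bound the QFI of every optical protocol in the nonlinear model with a damped mirror, and we show that the bound is asymptotically attained. To our knowledge this is the first such limit for the optomechanical coupling. The upper bound uses the freedom in the choice of a purification \cite{Fujiwara,Escher}. Part of the dependence on $g$ is treated as a force, as in waveform estimation \cite{TWC}, and part as a change of noise strength, as in noise spectroscopy \cite{Ng}. Here the force is exerted by the probe itself and is an operator that depends on the whole earlier history. The new step is a causal splitting of the two parts which keeps the sharp constant in this situation. The protocol that attains the bound uses the variational readout of Refs.~\cite{Vyatchanin,Kimble}, and we control its error in the nonlinear model by the method of Hepp \cite{Hepp}.

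The model and the admissible protocols are introduced in Sec.~\ref{model}. In Sec.~\ref{fisher}, we derive the bound on the QFI and give the information obtained by homodyne detection. These are compared in Sec.~\ref{results}, where photon loss and the non-Markovian bath are also discussed. Section~\ref{conclusions} contains our conclusions, and the calculations are completed in four appendices.

\section{Model}
\label{model}

We consider a cavity mode with photon number $\hat n=\hat a^\dagger\hat a$ and a mirror of mass $m$ and position $\hat q$, coupled by
\begin{equation}
\hat H_I=-\hbar g\,\hat n\,\hat q ,\qquad g>0 .
\end{equation}
All parameters other than $g$ are known. In the absence of light the mirror is in a stationary zero-mean Gaussian state and obeys
\begin{equation}
m\big(\ddot{\hat q}+\gamma\dot{\hat q}+\omega_{\rm m}^2\hat q\big)=\hat\xi ,\qquad\gamma>0 .
\end{equation}
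We use the convention $u(\omega)=\int d\tau\,u(\tau)e^{i\omega\tau}$. An overbar denotes complex conjugation and $\ast$ denotes convolution. The susceptibility
\begin{equation}
\chi(\omega)=\frac{1}{m(\omega_{\rm m}^2-\omega^2-i\gamma\omega)}
\end{equation}
is causal, i.e., $\chi(\tau)=0$ for $\tau<0$. If $R(\omega)$ is the transform of $\langle\hat\xi(\tau)\hat\xi(0)\rangle$, then $C(\tau)=\langle\hat q(\tau)\hat q(0)\rangle$ has the transform $|\chi|^2R$. Its imaginary part is fixed by linear response,
\begin{equation}\label{C}
C(\tau)=C_R(\tau)-\frac{i\hbar}{2}\big[\chi(\tau)-\chi(-\tau)\big],
\end{equation}
with $C_R$ real and even. Equivalently, $R(\omega)-R(-\omega)=2\hbar m\gamma\omega$.

Our main results concern the spectra
\begin{equation}\label{R}
R(\omega)=R_0+R_1\omega+R_2\omega^2,\qquad R_1=\hbar m\gamma ,
\end{equation}
with $R_0>0$ and $4R_0R_2>R_1^2$, i.e., with $R>0$. A Lindblad equation with a quadratic Hamiltonian and linear jump operators \cite{Lindblad} always leads to a quadratic $R$, because eliminating the momentum leaves white noise and its first derivative. For example, the quantum-optical master equation with frequency $\omega_0$ and occupation $\bar n$ has
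\begin{equation}
R_2=\frac{\hbar m\gamma(\bar n+\frac12)}{\omega_0},\qquad R_0=\omega_{\rm m}^2R_2 ,\nonumber
\end{equation}
where $\omega_{\rm m}^2=\omega_0^2+\gamma^2/4$. It satisfies our assumption at all temperatures, including zero.

Non-Markovian Brownian motion in an Ohmic bath \cite{GV} is described by
\begin{equation}\label{Rth}
R_{\rm th}(\omega)=\hbar m\gamma\omega\Big[1+\coth\frac{\hbar\omega}{2k_BT}\Big].
\end{equation}
Its high-temperature expansion is of the form \eqref{R}, with
\begin{equation}\label{highT}
R_0=2m\gamma k_BT,\qquad R_2=\frac{\hbar^2m\gamma}{6k_BT}.
\end{equation}
We return to the exact spectrum \eqref{Rth} in Sec.~\ref{results}.

A protocol consists of a state of the optical side at time $0$, an evolution of that side, and a measurement at time $t$. None of these depends on $g$, and the initial state is uncorrelated with the mirror. The optical side contains the cavity, the traveling fields, the loss channels and any ancillas or memories. Intermediate measurements and feedback are represented by unitaries on these memories, so we may take the state to be pure and the evolution unitary. We even allow the final measurement to act on the lost photons. The only restriction is that the mirror is driven and read out through $\hat H_I$ alone.

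In the interaction picture the propagator obeys
\begin{equation}\label{U}
\partial_s\hat U(s)=ig\,\hat n(s)\hat q(s)\,\hat U(s),
\end{equation}
where $\hat n(s)$ contains the entire optical control and $\hat q(s)$ is the free position. We write $\hat n_s=\hat U^\dagger(s)\hat n(s)\hat U(s)$. To avoid questions of domain, the photon number in $\hat H_I$ is replaced by $\min(\hat n,M)$ with $M$ arbitrarily large. Our bound does not depend on $M$. The resource of the protocol is a number $N$ such that
\begin{equation}\label{resource}
\frac1t\int_0^tds\,\langle\hat n_s^2\rangle\le N^2
\end{equation}
for the values of $g$ under consideration. This holds, in particular, if the cavity never contains more than $N$ photons.

By Wick's theorem, the optical state depends on the mirror only through $C$ \cite{FV}. We may therefore represent $\hat q$ by a single field in its vacuum, with $[\hat b(r),\hat b^\dagger(r')]=\delta(r-r')$,
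\begin{equation}\label{qrep}
\hat q(s)=\int dr\,\big[f(s-r)\hat b(r)+\bar f(s-r)\hat b^\dagger(r)\big].
\end{equation}
We choose $f(\omega)=\sqrt{R_2}\,(\omega-\omega_-)\chi(\omega)$, where $\omega_-$ is the zero of $R$ in the lower half-plane. Then $|f|^2=|\chi|^2R$ and $f$ is causal. Hence $\hat n_s$ commutes with $\hat b^\dagger(r)$ for all $r>s$. The initial state of optics and field is denoted by $\Psi$, and $\hat b^\dagger[u]=\int dr\,u(r)\hat b^\dagger(r)$.

\section{Quantum and classical Fisher information}
\label{fisher}

In this section, we first show that the QFI $H_g$ of the final optical state obeys the following bound. For every protocol satisfying Eq.~\eqref{resource}, every spectrum \eqref{R}, and every $\Lambda\ge\omega_{\rm m}+2\gamma$,
\begin{align}\label{bound}
\sqrt{H_g}\le{}&\sqrt{H_\star}\left[1+\frac{R_0}{\hbar m\Lambda^2}+\frac{\sqrt{R_0R_2}}{2\hbar m\Lambda}\right]\nonumber\\
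&+\frac{\sqrt{2\Lambda t+8}}{g},
\end{align}
where
\begin{equation}\label{Hstar}
H_\star=\frac{4\hbar^2N^2t}{R_0}.
\end{equation}
The frequency $\Lambda$ is a free parameter. Choosing $\Lambda\propto N^{2/3}$ gives
\begin{equation}\label{asym}
H_g\le H_\star\big[1+O(N^{-2/3})\big].
\end{equation}

The two terms of Eq.~\eqref{bound} have a simple origin. The light senses $g\hat q$, which is driven by $\hbar g^2\hat n+g\hat\xi$. A change $\delta g$ thus acts like an extra force $2\hbar\hat n\,\delta g$ in the noise $\hat\xi$, accompanied by a change in the strength of that noise.

To derive the bound we use the variational formula
\begin{equation}\label{var}
H_g=\sup_{\hat X}\frac{(\partial_g\langle\hat X_t\rangle)^2}{\langle\hat X_t^2\rangle-\langle\hat X_t\rangle^2},
\end{equation}
where $\hat X$ runs over the bounded optical observables and $\hat X_t=\hat U^\dagger(t)\hat X\hat U(t)$. Let us define
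\begin{equation}\label{W}
W(r,s)=\big\langle\hat X_t\,\mathcal T(\hat n_r\hat n_s)-\hat n_r\hat X_t\hat n_s\big\rangle ,
\end{equation}
with $\mathcal T$ placing the later time on the left. In Appendix~\ref{appA} we prove the three identities
\begin{align}
\partial_g\langle\hat X_t\rangle&=-2g\iint\big[C_R(r-s)\,{\rm Re}\,W(r,s)\nonumber\\
&\qquad\qquad+\hbar\chi(r-s)\,{\rm Im}\,W(r,s)\big],\label{id0}\\
\langle\hat X_t\hat n_s\hat b^\dagger[u]\rangle&=ig\int_0^tdr\,k(r)W(r,s),\label{id1}\\
\langle\hat X_t\hat b^\dagger[u]\hat b^\dagger[u']\rangle&=-2g^2\iint k(r)k'(s)\,{\rm Re}\,W(r,s).\label{id2}
\end{align}
Here $k=f\ast u$ and $k'=f\ast u'$, and the double integrals run over $(r,s)\in[0,t]^2$.

Now let $K(\tau)$ be a causal function with ${\rm Im}\,K(\tau)=-\hbar\chi(\tau)$, and let $V(\tau)$ be the even part of $C_R(\tau)-{\rm Re}\,K(\tau)$. Since ${\rm Re}\,W$ is symmetric, Eq.~\eqref{id0} becomes
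\begin{align}\label{split}
\partial_g\langle\hat X_t\rangle={}&-2g\,{\rm Re}\iint K(r-s)W(r,s)\nonumber\\
&-2g\iint V(r-s)\,{\rm Re}\,W(r,s).
\end{align}
The real part of $K$ is still free. We introduce
\begin{equation}\label{wv}
w(\omega)=\frac{K(\omega)}{f(\omega)},\qquad v(\omega)=\frac{V(\omega)}{f(\omega)f(-\omega)},
\end{equation}
and require that $w$ is causal, that $w(\omega)$ and $v(\omega)$ are bounded, and that $v$ is square integrable.

Suppose first that $w$ is also square integrable. With $u_s(r)=w(r-s)$, we set
\begin{equation}
\Psi_1=\int_0^tds\,\hat n_s\,\hat b^\dagger[u_s]\Psi .
\end{equation}
By Eq.~\eqref{id1}, the first term of Eq.~\eqref{split} equals $-2\,{\rm Im}\langle\Psi|\hat X_t|\Psi_1\rangle$. For $s\le s'$, the operator $\hat b^\dagger[u_{s'}]$ commutes with both $\hat n_s$ and $\hat n_{s'}$, because $w$ is causal. Moving it to the left, where it annihilates $\langle\Psi|$, leaves only its commutator with $(\hat b^\dagger[u_s])^\dagger$. The case $s\ge s'$ is the complex conjugate. This gives a form of the quantum It\^o isometry \cite{HP},
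\begin{align}\label{norm1}
\|\Psi_1\|^2&=\int_0^t\!\!\int_0^tds\,ds'\,\langle u_s,u_{s'}\rangle\langle\hat n_s\hat n_{s'}\rangle\nonumber\\
&=\int\frac{d\omega}{2\pi}|w(\omega)|^2\,\Big\|\int_0^tds\,e^{i\omega s}\hat n_s\Psi\Big\|^2\nonumber\\
&\le N^2t\,\sup_\omega|w(\omega)|^2 .
\end{align}
Nothing has been assumed about the way in which $\hat n_s$ depends on the past. If $w$ is merely bounded, we divide $w(\omega)$ and $K(\omega)$ by $1-i\delta\omega$ and let $\delta\downarrow0$. This preserves causality and does not increase $|w|$, while the first term of Eq.~\eqref{split} converges because $W$ is bounded.

In the same way, Eq.~\eqref{id2} shows that the second term of Eq.~\eqref{split} equals $\langle\Psi|\hat X_t|\Psi_2\rangle/g$ for a vector $\Psi_2$ with two field quanta. It is constructed in Appendix~\ref{appA} and satisfies
\begin{equation}\label{norm2}
\|\Psi_2\|^2\le2t\int\frac{d\omega}{2\pi}|v(\omega)|^2+4\sup_\omega|v(\omega)|^2 .
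\end{equation}
We may assume in Eq.~\eqref{var} that $\hat X_t$ has zero mean at the given $g$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{general}
\sqrt{H_g}\le2N\sqrt t\,\sup_\omega|w(\omega)|+\frac{\|\Psi_2\|}{g}.
\end{equation}
In Appendix~\ref{appB} we exhibit a kernel $K$ for which
\begin{equation}\label{kernelbounds}
|w|\le\frac{\hbar}{\sqrt{R_0}}+\frac{\sqrt{R_0}}{m\Lambda^2}+\frac{\sqrt{R_2}}{2m\Lambda},\quad\|\Psi_2\|^2\le2\Lambda t+8 .
\end{equation}
This proves Eq.~\eqref{bound}.

We turn to balanced homodyne photodetection. As is usual in local estimation, the protocol is designed around a prior value $g_{\rm p}$, and we write $g=g_{\rm p}+h/N$. The cavity has total decay rate $\kappa$. It starts in a coherent state of amplitude $\sqrt N$ and is driven with strength $\epsilon=\kappa\sqrt N/2$. The laser follows the expected shift of the resonance, so that its detuning is
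\begin{equation}\label{chirp}
\Delta_0(s)=\hbar g_{\rm p}^2N\int_0^sdr\,\chi(r).
\end{equation}
Internal loss and imperfect detectors are combined in the efficiency $\eta=\eta_{\rm det}\kappa_{\rm in}/\kappa$, where $\kappa_{\rm in}$ is the decay rate through the monitored port. Let $\hat x_{\rm det}$ and $\hat y_{\rm det}$ be the amplitude and phase quadratures of the detected field, with the known carrier subtracted and with unit vacuum noise.

We pick a smooth real function $\psi$, compactly supported in $(0,t)$ and with $\int\psi\neq0$, and put
\begin{equation}
\phi=m(\ddot\psi-\gamma\dot\psi+\omega_{\rm m}^2\psi),\qquad\mu=\frac N\kappa .
\end{equation}
The recorded quantity and the estimator are
\begin{align}
\hat I&=\int_0^tds\,\big[\phi\,\hat y_{\rm det}-8\eta\hbar g_{\rm p}^2\mu\,\psi\,\hat x_{\rm det}\big],\label{I}\\
\tilde g&=g_{\rm p}+\frac{I}{8\hbar g_{\rm p}N\sqrt{\eta\mu}\int\psi}.\label{estimator}
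\end{align}
At each instant Eq.~\eqref{I} involves a single quadrature $\hat x_{\rm det}\cos\theta+\hat y_{\rm det}\sin\theta$. It is therefore a weighted integral of one homodyne current with a prescribed phase $\theta(s)$.

Let $N\to\infty$ at fixed $\mu$ and $t$, with $\eta$ tending to a positive limit and $M\ge2N$. We prove in Appendix~\ref{appC} that, in the nonlinear model, $\langle\hat n_s^2\rangle\le N^2+N$ and that the distribution of $N(\tilde g-g)$ converges to a centered normal distribution. The convergence is in total variation and is uniform for bounded $h$. The limiting variance is $1/J$, where
\begin{align}
J&=\frac{4\hbar^2\big(\int\psi\big)^2}{\int\big(R_0\psi^2+R_2\dot\psi^2\big)+E},\label{J}\\
E&=\frac{\int\phi^2}{16\eta\mu g_{\rm p}^2}+4(1-\eta)\hbar^2g_{\rm p}^2\mu\int\psi^2 .\label{E}
\end{align}
The two terms of $E$ are the shot noise and the back-action of the undetected photons.

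\section{Results}
\label{results}

In Sec.~\ref{fisher}, we obtained an upper bound for all protocols and the performance of a particular one. We now compare them. Take perfect detectors and any fixed internal loss rate. Since $\kappa=N/\mu$ grows, $\eta\to1$, and $E$ can be made arbitrarily small by choosing $\mu$ large. With $\tau_0=\sqrt{R_2/R_0}$, the remaining quotient in Eq.~\eqref{J} is maximized by the solution of $\psi-\tau_0^2\ddot\psi=1$ that vanishes at $0$ and $t$. Approximating this solution by compactly supported functions gives
\begin{equation}\label{supJ}
\sup J=\frac{4\hbar^2}{R_0}\Big[t-2\tau_0\tanh\frac{t}{2\tau_0}\Big].
\end{equation}

To state the comparison in terms of estimators, consider any sequence of protocols for which $N(\tilde g-g)$, with $g=g_{\rm p}+h/N$, tends to the same centered normal distribution for every $h$. Let $\sigma^2$ be its variance. The statistical angle $\arccos\int\sqrt{pp'}$ between the outcome distributions at two couplings is at most $\frac12\int\sqrt{F_g}\,dg$, where $F_g\le H_g$ is the CFI \cite{BC}. This angle is lower semicontinuous under weak convergence, so Eq.~\eqref{asym} gives
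\begin{equation}
\arccos e^{-h^2/(8\sigma^2)}\le|h|\,\hbar\sqrt{t/R_0}.
\end{equation}
Letting $h\to0$ and using Eq.~\eqref{supJ}, we find that the infimum of $\sigma^2$ over all protocols satisfies, for $t>2\tau_0$,
\begin{equation}\label{main}
\frac{R_0}{4\hbar^2t}\le\inf\sigma^2\le\frac{R_0}{4\hbar^2(t-2\tau_0)} .
\end{equation}
This is our main result. The two sides differ only by the time $2\tau_0$, which equals $\hbar/(\sqrt3k_BT)$ for Eq.~\eqref{highT} and $2/\omega_{\rm m}$ for the quantum-optical master equation. The same inequality for the angle, applied to short intervals of $h$, shows that the average of $\sqrt{F_g}/N$ over any fixed interval of $h$ is asymptotically at least $\sqrt J$ for the homodyne record. In this averaged sense the CFI of homodyne detection saturates the largest QFI that any protocol can produce.

Several consequences follow. The cubic and quartic growth with $N$ found without damping cannot persist, however weak the damping is. Error correction on the optical side cannot restore a growth as $t^2$, since Eq.~\eqref{bound} is linear in $t$ after squaring. The limit does not depend on the internal optical loss rate or on the value of $g$. For the Brownian coefficients \eqref{highT}, it takes a compact form in terms of the single-photon rate $g_0=g\sqrt{\hbar/(2m\omega_{\rm m})}$ and $n_{\rm th}=k_BT/(\hbar\omega_{\rm m})$. The smallest attainable standard deviation is, to leading order,
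\begin{equation}\label{g0}
\Delta g_0=\frac{1}{2N}\sqrt{\frac{\gamma\,n_{\rm th}}{t}} .
\end{equation}

The protocol needs a large $\kappa_{\rm in}$, which is itself a matter of optical control. A lossless mirror of amplitude reflectivity $\varrho$, placed in front of the port with negligible delay and the appropriate phase, changes $\kappa_{\rm in}$ into $\kappa_{\rm in}(1+\varrho)/(1-\varrho)$ \cite{Mizuno,Gough}. Within the single-mode model, Eq.~\eqref{main} therefore holds for any given cavity with an open port.

Next, we suppose that a fixed fraction $1-\eta$ of the light is lost. For long times we take $\psi=1$ apart from two ramps of fixed duration, so that $\phi=m\omega_{\rm m}^2$ in between. Minimizing Eq.~\eqref{E} over $\mu$ gives
\begin{equation}\label{lossy}
\lim_{t\to\infty}\frac{N^2J}{H_\star}=\left[1+\frac{\hbar m\omega_{\rm m}^2}{R_0}\sqrt{\frac{1-\eta}{\eta}}\right]^{-1}.
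\end{equation}
The minimum is at $\mu=m\omega_{\rm m}^2/[8\hbar g_{\rm p}^2\sqrt{\eta(1-\eta)}]$. Between the ramps the phase of the local oscillator is then constant, and Eq.~\eqref{I} shows that it depends on the efficiency alone,
\begin{equation}
\cot\theta=-\sqrt{\frac{\eta}{1-\eta}} .
\end{equation}

We now return to the non-Markovian spectrum \eqref{Rth}. It has no zero-free causal factor $f$, because it decays exponentially at negative frequencies, and so the derivation of Eq.~\eqref{bound} does not apply directly. We can nevertheless compare the two baths. Let $\gamma\le\omega_{\rm m}$, and let a protocol use at most $N$ photons. Denote its final optical state by $\hat\rho_g^{\rm th}$ for the spectrum \eqref{Rth} and by $\hat\rho_g$ for Eqs.~\eqref{R} and \eqref{highT}. We show in Appendix~\ref{appD} that
\begin{equation}\label{thermal}
\frac12\big\|\hat\rho_g^{\rm th}-\hat\rho_g\big\|_1\le\varepsilon_g=\frac{g^2H_\star}{260\,n_{\rm th}^2}.
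\end{equation}
The probability of any error of any estimator thus differs by at most $\varepsilon_g$ between the two baths. The trace distance is at most $\frac12\int\sqrt{H_g}\,dg$, so for $g<g'$ we also have
\begin{equation}
\frac12\big\|\hat\rho_g^{\rm th}-\hat\rho_{g'}^{\rm th}\big\|_1\le\frac{g'-g}{2}\,B_g+2\varepsilon_{g'},
\end{equation}
where $B_g$ is the right-hand side of Eq.~\eqref{bound}. The limit therefore applies to the non-Markovian bath as long as the relative precision $1/(g\sqrt{H_\star})$ is well above $1/(16\,n_{\rm th})$. The homodyne result holds for this bath without such a restriction, and with a value of $J$ at least as large, because $R_{\rm th}\le R$.

To see the sizes involved, we insert the mechanical parameters that Ref.~\cite{Sanavio} adopted from the experiment of Ref.~\cite{Rossi}. These are $\omega_{\rm m}/2\pi=1.14$~MHz, $\gamma/2\pi=130$~Hz, $g_0/2\pi=129$~Hz and $T=11$~K, so that $n_{\rm th}\approx2.0\times10^5$. For $N=10^8$ and $t=100~\mu$s we have $g^2H_\star\approx1.6\times10^{10}$, which corresponds to a relative error of $8\times10^{-6}$. With $\Lambda=10^9~{\rm s}^{-1}$, the exact bound $B_g^2$ exceeds $H_\star$ by about $1.2\%$, and $\varepsilon_g\approx1.5\times10^{-3}$. For the same mirror $\hbar m\omega_{\rm m}^2/R_0\approx0.022$. Hence the ratio \eqref{lossy} is $0.98$ even when half of the light is lost. This last figure refers to the broad-cavity limit, and we do not claim it for the linewidth of that experiment.

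\section{Conclusions}
\label{conclusions}

In this paper, we have optimized the estimation of the optomechanical coupling strength over all protocols that reach the mirror only through the light. For the Markovian noise spectra \eqref{R}, the QFI obeys the bound \eqref{bound} at all photon numbers and times, without any linearization. The leading term is set by the zero-frequency force noise of the mirror. It is asymptotically attained by laser light and balanced homodyne photodetection. The good performance of homodyne detection reported in Ref.~\cite{Sanavio} for one mode of the output fluctuations thus has a much more general counterpart, once the mean field and the whole record are used.

Our analysis has some limitations. Attainability is local in $g$ and asymptotic in $N$, with a linewidth that grows in proportion to $N$, and it assumes a calibrated photon number. For the exact Ohmic bath we have proved the limit only up to the error \eqref{thermal}. We have not treated baths with a high-frequency cutoff, for which we expect that the modulation bandwidth of the light must also be restricted. Finally, Eq.~\eqref{bound} need not be tight at small $N$, where the information carried by the noise strength becomes important.

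\appendix

\section{Derivative of an optical expectation value}
\label{appA}

With $\hat n$ bounded, the Dyson series of Eq.~\eqref{U} converges on vectors with finitely many field quanta, also after multiplication by any polynomial in the field. This justifies the manipulations below.

From Eq.~\eqref{qrep} we have $[\hat q(r),\hat b^\dagger[u]]=k(r)$. Differentiating $\hat U^\dagger(s)\hat b^\dagger[u]\hat U(s)$ with respect to $s$ gives
\begin{equation}
\big[\hat U(s),\hat b^\dagger[u]\big]=ig\,\hat U(s)\int_0^sdr\,k(r)\hat n_r .\nonumber
\end{equation}
It follows that
\begin{align}
\big[\hat X_t,\hat b^\dagger[u]\big]&=ig\int_0^tdr\,k(r)[\hat X_t,\hat n_r],\label{commX}\\
\big[\hat n_s,\hat b^\dagger[u]\big]&=ig\int_0^sdr\,k(r)[\hat n_s,\hat n_r].\label{commn}
\end{align}
Since $\langle\Psi|\hat b^\dagger[u]=0$, the left-hand side of Eq.~\eqref{id1} is the mean of $[\hat X_t\hat n_s,\hat b^\dagger[u]]$. By Eqs.~\eqref{commX} and \eqref{commn}, the coefficient of $igk(r)$ in this commutator is
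\begin{equation}
[\hat X_t,\hat n_r]\hat n_s+\Theta(s-r)\hat X_t[\hat n_s,\hat n_r],\nonumber
\end{equation}
where $\Theta$ is the step function. This equals $\hat X_t\mathcal T(\hat n_r\hat n_s)-\hat n_r\hat X_t\hat n_s$, which proves Eq.~\eqref{id1}. The same calculation with the opposite order gives
\begin{equation}
\langle\hat n_s\hat X_t\hat b^\dagger[u]\rangle=-ig\int_0^tdr\,k(r)\overline{W(r,s)} .\nonumber
\end{equation}
Subtracting this from Eq.~\eqref{id1} and using Eq.~\eqref{commX} once more proves Eq.~\eqref{id2}.

For Eq.~\eqref{id0} we use Duhamel's formula,
\begin{equation}
\partial_g\langle\hat X_t\rangle=-2\,{\rm Im}\int_0^tds\,\langle\hat X_t\hat n_s\hat U^\dagger(s)\hat q(s)\hat U(s)\rangle ,\nonumber
\end{equation}
together with
\begin{equation}
\hat U^\dagger(s)\hat q(s)\hat U(s)=\hat q(s)+\hbar g\int_0^sdr\,\chi(s-r)\hat n_r .\nonumber
\end{equation}
We have $\hat q(s)\Psi=\hat b^\dagger[u]\Psi$ with $u(r)=\bar f(s-r)$, for which $k(r)=C(r-s)$. Let us write $W=W_1-W_2$ for the two terms of Eq.~\eqref{W}. The function $W_1$ is symmetric, while $W_2(s,r)=\overline{W_2(r,s)}$. Equation~\eqref{id1} now gives
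\begin{align}
\partial_g\langle\hat X_t\rangle=-2g\iint\big\{&{\rm Re}[C(r-s)W(r,s)]\nonumber\\
&+\hbar\chi(r-s)\,{\rm Im}\,W_1(r,s)\big\}.\nonumber
\end{align}
We insert Eq.~\eqref{C}. Its odd part pairs only with the antisymmetric part of ${\rm Im}\,W$, which is $-{\rm Im}\,W_2$, and contributes $-\hbar\chi(r-s)\,{\rm Im}\,W_2$ to the integrand. This yields Eq.~\eqref{id0}.

It remains to construct $\Psi_2$. By Eq.~\eqref{wv},
\begin{equation}
V(r-s)=\int_{\mathbb R^2}dr'ds'\,f(r-r')f(s-s')\,v(r'-s').\nonumber
\end{equation}
For $\tau>0$, the function $f(\tau)$ solves the homogeneous oscillator equation. The restrictions of $\bar f(r-\cdot)$ to the negative half-line, for $r\in[0,t]$, therefore span a space $\mathcal P$ of dimension at most two. Let $\Pi$ be the projector onto $L^2[0,t]\oplus\mathcal P$. This space contains $\bar f(r-\cdot)$ for all $r\in[0,t]$. On $[0,t]^2$ we may thus replace $v(r'-s')$ by the symmetric kernel $v_\Pi(r',s')$ obtained by applying $\Pi$ to both arguments. We define
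\begin{equation}
\Psi_2=\int_{\mathbb R^2}dr'ds'\,v_\Pi(r',s')\,\hat b^\dagger(r')\hat b^\dagger(s')\Psi .\nonumber
\end{equation}
By linearity and Eq.~\eqref{id2}, $\langle\Psi|\hat X_t|\Psi_2\rangle/g$ is the second term of Eq.~\eqref{split}, and $\|\Psi_2\|^2=2\|v_\Pi\|_2^2$. Dropping one projector can only increase the Hilbert--Schmidt norm. With a single projector, $L^2[0,t]$ contributes $t\int|v(\omega)|^2d\omega/2\pi$ to the squared norm, and each basis vector of $\mathcal P$ contributes at most $\sup|v(\omega)|^2$. This proves Eq.~\eqref{norm2}.

\section{Choice of the causal kernel}
\label{appB}

We define the even polynomial
\begin{equation}
P(\omega)=R_0+\Big(R_2-\frac{R_1^2}{2R_0}\Big)\omega^2\nonumber
\end{equation}
and take
\begin{equation}\label{K}
K(\omega)=-i\hbar\Big(1+\frac{R_1\omega}{2R_0}\Big)\chi(\omega)+\frac{P(\omega)\chi(\omega)}{m(\Lambda-i\omega)^2}.
\end{equation}
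In the time domain the first term is $-i\hbar\chi+\hbar R_1\dot\chi/(2R_0)$, and the second is real and causal. Hence ${\rm Im}\,K(\tau)=-\hbar\chi(\tau)$. The poles of $w=K/f$ lie at $\omega_-$ and $-i\Lambda$, so $w$ is causal.

With $D=R_2-R_1^2/(4R_0)>0$, direct expansion gives
\begin{align}
R(\omega)-R_0\Big(1+\frac{R_1\omega}{2R_0}\Big)^2&=D\,\omega^2\ge0,\label{ineq1}\\
R(\omega)R(-\omega)-P(\omega)^2&=\frac{R_1^2D}{R_0}\,\omega^4\ge0 .\label{ineq2}
\end{align}
Since $|f|=|\chi|\sqrt R$, these imply
\begin{equation}
|w(\omega)|\le\frac{\hbar}{\sqrt{R_0}}+\frac{\sqrt{R(-\omega)}}{m(\Lambda^2+\omega^2)} .\nonumber
\end{equation}
The first bound in Eq.~\eqref{kernelbounds} follows from $\sqrt{R(-\omega)}\le\sqrt{R_0}+\sqrt{R_2}\,|\omega|$ and $2\Lambda|\omega|\le\Lambda^2+\omega^2$.

The transform of $V$ is the even part of $|\chi|^2R-{\rm Re}\,K(\omega)$. We have $\hbar\,{\rm Im}\,\chi(\omega)=R_1\omega|\chi|^2$, so the first term of Eq.~\eqref{K} reduces the even part of $|\chi|^2R$ to $|\chi|^2P$. Including the second term gives $V=|\chi|^2P\zeta$, where
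\begin{align}
\zeta(\omega)&=1-{\rm Re}\,\frac{\omega_{\rm m}^2-\omega^2+i\gamma\omega}{(\Lambda-i\omega)^2}\nonumber\\
&=\frac{\Lambda^2(\Lambda^2-\omega_{\rm m}^2)+\omega^2(3\Lambda^2+\omega_{\rm m}^2+2\gamma\Lambda)}{(\Lambda^2+\omega^2)^2}.\nonumber
\end{align}
The assumption $\Lambda\ge\omega_{\rm m}+2\gamma$ implies $\omega_{\rm m}^2+2\gamma\Lambda\le\Lambda^2$. Together with Eq.~\eqref{ineq2}, this gives
\begin{equation}
|v(\omega)|\le\zeta(\omega)\le\frac{1+4x^2}{(1+x^2)^2},\qquad x=\frac\omega\Lambda .\nonumber
\end{equation}
The last function has maximum $4/3$, and the integral of its square over $x$ is $29\pi/16$. Equation~\eqref{norm2} then yields
\begin{equation}
\|\Psi_2\|^2\le\frac{29}{16}\Lambda t+\frac{64}{9}\le2\Lambda t+8 .\nonumber
\end{equation}

\section{Homodyne record in the nonlinear model}
\label{appC}

We first check the resource. The detuning and the interaction commute with $\hat n$. The moments $G_j=\langle\hat a^{\dagger j}\hat a^j\rangle$ therefore satisfy
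\begin{align}
\dot G_j&=-j\kappa G_j+2j\epsilon\,{\rm Re}\langle\hat a^{\dagger j}\hat a^{j-1}\rangle\nonumber\\
&\le j\kappa\sqrt{G_j}\big(\sqrt{NG_{j-1}}-\sqrt{G_j}\big).\nonumber
\end{align}
Initially $G_j=N^j$, so $G_j\le N^j$ at all times by induction on $j$. In particular, $\langle\hat n_s^2\rangle\le N^2+N$ for every $g$.

We write $\hat a=\sqrt N+\hat d$, with $\hat x=\hat d+\hat d^\dagger$ and $\hat y=i(\hat d^\dagger-\hat d)$. This displacement removes the drive. We also displace the mirror by its response to the constant force $\hbar gN$. Up to a number, and leaving aside the cutoff $M$ for the moment, the remaining Hamiltonian is exactly
\begin{equation}\label{Hexact}
-\hbar\big(\sqrt N\hat x+\hat d^\dagger\hat d\big)\hat Y,\qquad\hat Y=g\hat q+z(s),
\end{equation}
where, by Eq.~\eqref{chirp},
\begin{equation}
z(s)=\hbar\Big(2g_{\rm p}h+\frac{h^2}{N}\Big)\int_0^sdr\,\chi(r).\nonumber
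\end{equation}
The mode $\hat d$ starts in its vacuum and is damped at the rate $\kappa$.

Let us compare this evolution with the linear one obtained by omitting $\hat d^\dagger\hat d$. In the Heisenberg picture of the linear model, $\hat x$ evolves freely and
\begin{align}
\hat Y(s)&=g\hat q(s)+z(s)+\hbar g^2\sqrt N\int_0^sdr\,\chi(s-r)\hat x(r),\nonumber\\
\hat d(s)&=\hat d_{\rm free}(s)+i\sqrt N\int_0^sdr\,e^{-\kappa(s-r)/2}\hat Y(r).\nonumber
\end{align}
Here $\hat q(s)$ is the free position and $\hat d_{\rm free}(s)\Psi=0$. The correlation function of $\hat x$ is $e^{-\kappa|\tau|/2}$, so the last term of $\hat Y$ has variance at most $4\hbar^2g^4\mu\|\chi\|_2^2$. Thus $\hat Y$ is a linear field whose mean and variance are bounded uniformly in $N$. The second term of $\hat d$ is then a linear field of size $O(\sqrt N/\kappa)=O(N^{-1/2})$.

By Duhamel's formula, the norm distance between the two final state vectors is at most
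\begin{equation}
\int_0^tds\,\big\|\hat Y(s)\hat d^\dagger(s)\hat d(s)\Psi\big\|=O(N^{-1/2}).\nonumber
\end{equation}
The estimate holds because the integrand is the norm of a product of three linear fields acting on the vacuum, of sizes $O(1)$, $O(1)$ and $O(N^{-1/2})$. A cutoff $M\ge2N$ changes the photon number in the interaction by at most $(\hat n-N)^j/N^{j-1}$, for any even $j$. In the linear model $\hat n-N$ has moments of order $\sqrt N$, so this contribution vanishes faster than any power of $1/N$. The distributions of $I$ in the two models therefore differ by $O(N^{-1/2})$ in total variation, uniformly for bounded $h$.

In the linear model $I$ is Gaussian. Let $\hat x_{\rm in}$ and $\hat y_{\rm in}$ be the quadratures of the total vacuum input, and let $e_\kappa(\tau)=\frac\kappa2e^{-\kappa\tau/2}\Theta(\tau)$. The input--output relation gives
\begin{align}
\sqrt N\hat x&=2\sqrt\mu\,e_\kappa\ast\hat x_{\rm in},\nonumber\\
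\hat x_{\rm out}&=2e_\kappa\ast\hat x_{\rm in}-\hat x_{\rm in},\nonumber\\
\hat y_{\rm out}&=2e_\kappa\ast\hat y_{\rm in}-\hat y_{\rm in}+4\sqrt\mu\,e_\kappa\ast\hat Y ,\nonumber
\end{align}
with $\hat Y=0$ at negative times. The detected quadratures are $\hat x_{\rm det}=\sqrt\eta\,\hat x_{\rm out}+\sqrt{1-\eta}\,\hat x_{\rm vac}$, with an independent vacuum, and likewise for $\hat y_{\rm det}$. Convolution with $e_\kappa$ tends strongly to the identity on $L^2$, so the mean and the variance of $I$ converge.

Integration by parts shows that $\int\phi\,(\chi\ast u)=\int\psi u$ and $\int\phi\hat q=\int\psi\hat\xi$. With $\beta=8\hbar g_{\rm p}^2\mu$, the limit of Eq.~\eqref{I} is therefore
\begin{align}
\hat I={}&8\hbar g_{\rm p}h\sqrt{\eta\mu}\int\psi+4g_{\rm p}\sqrt{\eta\mu}\int\psi\,\hat\xi\nonumber\\
&+\int\phi\,\big(\sqrt\eta\,\hat y_{\rm in}+\sqrt{1-\eta}\,\hat y_{\rm vac}\big)\nonumber\\
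&+\beta\sqrt{\eta(1-\eta)}\int\psi\,\big(\sqrt{1-\eta}\,\hat x_{\rm in}-\sqrt\eta\,\hat x_{\rm vac}\big).\nonumber
\end{align}
The three noise terms are uncorrelated, and their total variance is
\begin{equation}
16\eta\mu g_{\rm p}^2\!\int\!\big(R_0\psi^2+R_2\dot\psi^2\big)+\!\int\!\phi^2+\eta(1-\eta)\beta^2\!\int\!\psi^2 .\nonumber
\end{equation}
Inserting the mean and the variance into Eq.~\eqref{estimator} gives Eqs.~\eqref{J} and \eqref{E}. For the bath \eqref{Rth} the argument is the same, with the first integral replaced by $\int|\psi(\omega)|^2R_{\rm th}(\omega)\,d\omega/2\pi$.

\section{Comparison with the non-Markovian bath}
\label{appD}

We estimate the effect of a change in the bath correlation function, in the spirit of Ref.~\cite{Mascherpa}. Let $\nu_j=2\pi jk_BT/\hbar$. The partial-fraction expansion of the hyperbolic cotangent gives, for the coefficients \eqref{highT},
\begin{equation}\label{diff}
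R(\omega)-R_{\rm th}(\omega)=2R_0\sum_{j\ge1}\frac{\omega^4}{\nu_j^2(\omega^2+\nu_j^2)} .
\end{equation}
This difference is even and non-negative. The spectrum $R$ is thus obtained by adding to the thermal $\hat q(s)$ an independent classical Gaussian process. Its correlation function $\delta C$ has the transform $|\chi|^2(R-R_{\rm th})$.

We multiply this process by $\sqrt\lambda$, with $0\le\lambda\le1$. Gaussian integration by parts gives
\begin{equation}
\partial_\lambda\langle\hat X_t\rangle=-g^2\iint_{r>s}\delta C(r-s)\,\big\langle[[\hat X_t,\hat n_r],\hat n_s]\big\rangle ,\nonumber
\end{equation}
where the mean includes the average over the process. Since $\|\hat n_s-N/2\|\le N/2$, the double commutator has norm at most $N^2\|\hat X\|$. Integrating over $\lambda$, we obtain
\begin{equation}\label{tracebound}
\frac12\big\|\hat\rho_g^{\rm th}-\hat\rho_g\big\|_1\le\frac14g^2N^2t\int d\tau\,|\delta C(\tau)| .
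\end{equation}

The factor $\omega^4|\chi|^2$ is the transform of the convolution of $\ddot\chi$ with its reflection. With $\omega_{\rm d}^2=\omega_{\rm m}^2-\gamma^2/4$, the distribution $m\ddot\chi$ is a unit delta function plus a causal function bounded by $(\omega_{\rm m}^2/\omega_{\rm d})e^{-\gamma\tau/2}$. For $\gamma\le\omega_{\rm m}$ its total variation is at most
\begin{equation}
1+\frac{2\omega_{\rm m}^2}{\gamma\omega_{\rm d}}\le\Big(1+\frac{4}{\sqrt3}\Big)\frac{\omega_{\rm m}}{\gamma}\le\sqrt{11}\,\frac{\omega_{\rm m}}{\gamma}.\nonumber
\end{equation}
The factor $1/(\omega^2+\nu_j^2)$ is the transform of a positive function with integral $\nu_j^{-2}$, and $\sum_j\nu_j^{-4}=(\hbar/k_BT)^4/1440$. Young's inequality and Eq.~\eqref{diff} now give
\begin{equation}
\int d\tau\,|\delta C(\tau)|\le\frac{11R_0\,\omega_{\rm m}^2}{720\,m^2\gamma^2}\Big(\frac{\hbar}{k_BT}\Big)^4 .\nonumber
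\end{equation}
We insert this into Eq.~\eqref{tracebound} and use Eqs.~\eqref{highT} and \eqref{Hstar}. The result is $11g^2H_\star/(2880\,n_{\rm th}^2)$, which is smaller than $\varepsilon_g$ in Eq.~\eqref{thermal}.

\begin{thebibliography}{99}
\bibitem{Helstrom} C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{Aspelmeyer} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. {\bf 86}, 1391 (2014).
\bibitem{Gorodetsky} M. L. Gorodetsky {\it et al.}, Opt. Express {\bf 18}, 23236 (2010).
\bibitem{Piergentili} P. Piergentili, W. Li, R. Natali, D. Vitali, and G. Di Giuseppe, Phys. Rev. Applied {\bf 15}, 034012 (2021).
\bibitem{Bernad} J. Z. Bern\'ad, C. Sanavio, and A. Xuereb, Phys. Rev. A {\bf 97}, 063821 (2018).
\bibitem{Schneiter} F. Schneiter, S. Qvarfort, A. Serafini, A. Xuereb, D. Braun, D. R\"atzel, and D. E. Bruschi, Phys. Rev. A {\bf 101}, 033834 (2020).
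\bibitem{Boixo} S. Boixo, S. T. Flammia, C. M. Caves, and J. M. Geremia, Phys. Rev. Lett. {\bf 98}, 090401 (2007).
\bibitem{Sanavio} C. Sanavio, J. Z. Bern\'ad, and A. Xuereb, arXiv:2002.03249 (2020).
\bibitem{Sala} K. Sala, A. Doicin, A. D. Armour, and T. Tufarelli, arXiv:2012.08876 (2020).
\bibitem{Lu} W. Lu, Q. Yu, Y. Li, C. Zhai, R. Zhang, Z.-H. Peng, and S. Tang, arXiv:2610.01417 (2026).
\bibitem{Yokomizo} K. Yokomizo, A. A. Clerk, and Y. Ashida, arXiv:2601.13554 (2026).
\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X {\bf 7}, 041009 (2017).
\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. {\bf 9}, 78 (2018).
\bibitem{Wan} K. Wan and R. Lasenby, Phys. Rev. Research {\bf 4}, 033092 (2022).
\bibitem{Kurdzialek} S. Kurdzia{\l}ek, F. Albarelli, and R. Demkowicz-Dobrza\'nski, arXiv:2410.01881 (2024).
\bibitem{Das} A. Das and R. Demkowicz-Dobrza\'nski, arXiv:2509.19685 (2025).
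\bibitem{Fujiwara} A. Fujiwara and H. Imai, J. Phys. A {\bf 41}, 255304 (2008).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7}, 406 (2011).
\bibitem{TWC} M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. {\bf 106}, 090401 (2011).
\bibitem{Ng} S. Ng, S. Z. Ang, T. A. Wheatley, H. Yonezawa, A. Furusawa, E. H. Huntington, and M. Tsang, Phys. Rev. A {\bf 93}, 042121 (2016).
\bibitem{Vyatchanin} S. P. Vyatchanin and E. A. Zubova, Phys. Lett. A {\bf 201}, 269 (1995).
\bibitem{Kimble} H. J. Kimble, Y. Levin, A. B. Matsko, K. S. Thorne, and S. P. Vyatchanin, Phys. Rev. D {\bf 65}, 022002 (2001).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{Lindblad} G. Lindblad, Rep. Math. Phys. {\bf 10}, 393 (1976).
\bibitem{GV} V. Giovannetti and D. Vitali, Phys. Rev. A {\bf 63}, 023812 (2001).
\bibitem{FV} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) {\bf 24}, 118 (1963).
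\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. {\bf 93}, 301 (1984).
\bibitem{Mizuno} J. Mizuno {\it et al.}, Phys. Lett. A {\bf 175}, 273 (1993).
\bibitem{Gough} J. E. Gough and S. Wildfeuer, Phys. Rev. A {\bf 80}, 042107 (2009).
\bibitem{Rossi} M. Rossi, D. Mason, J. Chen, and A. Schliesser, Phys. Rev. Lett. {\bf 123}, 163601 (2019).
\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. {\bf 118}, 100401 (2017).
\end{thebibliography}
\end{document}
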